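\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\GLem}{\mathrm{GLem}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\rm X}}
\newcommand{\rr}{\mathbb R}
\newcommand{\Hm}{\mathcal H^1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Uniform $1$-rectifiability via spanning trees]{Uniform $1$-rectifiability in metric spaces\\ via spanning trees and inclusion--exclusion}
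\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the characterization of uniform $1$-rectifiability in complete, doubling, quasiconvex metric spaces due to F\"assler and Violo, including the parts that they take from Hahlomaa and Schul. The main tool is the inclusion--exclusion formula for the length of a union of intervals, which can be written in terms of distances alone. It turns a geometric lemma for $\iota$-numbers into a bound for spanning trees, and a greedy construction then produces a connected $1$-regular covering set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the themes of the David--Semmes theory \cite{DS1,DS2} is that a regular set has good parametrizations exactly when its deviation from flatness satisfies a Carleson condition. For $1$-dimensional sets in metric spaces, this principle was developed by Hahlomaa \cite{Ha} and Schul \cite{S1,S2,S3}, and completed by F\"assler and Violo \cite{FV}. The purpose of this note is to prove the resulting theorem by elementary means.

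\subsection{From flatness coefficients to spanning trees}
Two coefficients appear in the theorem. The number $\kappa(S)$ is the normalized mean excess in the triangle inequality for triples in $S$. The number $\iota_{1,1}(S)$, introduced in \cite{FV}, is the least normalized mean distortion of a map $S\to\rr$. Precise definitions are in Section \ref{s:prelim}. For a finite set $F$, let $\mst(F)$ be the least total length of a tree with vertex set $F$, the length of an edge being the distance between its ends.

\begin{thm}[Uniform $1$-rectifiability]\label{t:main}
Suppose that $E$ is a $1$-regular subset of a complete, doubling and quasiconvex metric space $(\X,\sfd)$. Then each of the following properties implies the others, with quantitative control of the constants:
\begin{enumerate}
\item some closed, connected, $1$-regular subset of $\X$ contains $E$,
\item $E$ has big pieces of Lipschitz images of subsets of $\rr$,
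\item $E$ has big pieces of bi-Lipschitz images of subsets of $\rr$,
\item $E\in\GLem(\kappa,1)$,
\item $E\in\GLem(\iota_{1,1},1)$,
\item there is a constant $C$ with $\mst(F)\le C\diam(F)$ for all finite $F\subset E$.
\end{enumerate}
\end{thm}

The equivalence of (1)--(5) is the main theorem of \cite{FV}. We have added (6) as an intermediate step, and we prove the cycle
\[
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)\Rightarrow(1).
\]
Besides basic measure theory and topology, the proof uses only the existence of dyadic cubes and the classical parametrization of continua of finite length.

\subsection{The three simplifications}
In \cite{FV}, the implication $(4)\Rightarrow(5)$ comes from an $L^1$ version of Menger's embedding theorem, which requires a long analysis of almost circular quadruples. We use instead the map $\sfd(p,\cdot)$ for a point $p$ well \emph{outside} the set to be embedded. Its distortion on a pair $x,y$ is exactly the excess of $\{p,x,y\}$, so it is enough to average in $p$.

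The implication $(5)\Rightarrow(6)$ replaces Hahlomaa's parametrization theorem. On the line, the length of the $r$-neighborhood of a set decreases with $r$, and it loses a definite amount at each gap of size comparable to $r$. Inclusion--exclusion expresses this length through distances, by a formula that is local and Lipschitz. In a metric space the same formula therefore has the same monotonicity, up to errors that are linear in the $\iota$-numbers. Telescoping bounds the total length of the gaps. We never have to order the points of $E$ or to construct a parametrization.

Finally, \cite{FV} obtains the covering set in (1) from a length minimizer, using Go\l\k{a}b's theorem, a coarea argument and a surgery, and then treats unbounded sets by gluing. Our proof of $(6)\Rightarrow(1)$ attaches the points of a finite set one at a time by shortest paths and passes to the limit. It handles bounded and unbounded sets together.

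We do not recover the auxiliary results of \cite{FV} that go beyond Theorem \ref{t:main}, such as the quantified Menger theorems, the comparison $\iota_{1,1}(2Q)\lesssim\kappa(7Q)$ with that particular dilation, or the minimality of the covering set.

\subsection{Relation to previous work}
\subsubsection{Curvature and big pieces}
The equivalence of (2), (3) and (4) is due to Schul \cite{S2}, building on \cite{Ha,S1,S3}. Our proofs of $(2)\Rightarrow(3)$ and $(3)\Rightarrow(4)$ follow his strategies in \cite{S3} and \cite{S2}, which go back to Jones \cite{Jo} and to David and Semmes \cite[Chapter IV.1]{DS2}, respectively. Only the execution is shorter. In particular, Lemma \ref{l:path} is a form of an estimate from \cite{S1}, obtained here from an exact identity. Choosing net points by averaging is a standard device, used for curvature integrals in \cite{Ha}. Counting gaps in order to build a regular curve is the idea behind the weak connectedness condition of \cite{DS2}. Other characterizations, valid in all dimensions, are given in \cite{BHS}; see \cite{FPZ,CLZ} for recent related work in Heisenberg groups.

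\subsubsection{Trees and alternating sums}
We order finite sets by Prim's algorithm \cite{Pr}. Attaching each new point to the existing tree by a shortest path is the usual greedy rule for Steiner trees, see \cite{IW}. The sparse spanning trees of \cite{Go} are a discrete relative of upper regular trees. For balls of equal radii, the alternating sum in Definition \ref{d:Lambda} is an integrated Euler characteristic of Vietoris--Rips complexes, and thus a variant of the Rips magnitude of Govc and Hepworth \cite{GH}. We are not aware of an earlier use of such sums in rectifiability.

\smallskip
\textbf{Structure of the paper.} Section \ref{s:prelim} fixes the terminology. Section \ref{s:cover} contains the implications $(6)\Rightarrow(1)$ and $(5)\Rightarrow(6)$. The remaining four are proved in Section \ref{s:char}.

\section{Preliminaries}\label{s:prelim}

\textbf{Notation.} Throughout, $(\X,\sfd)$ is as in Theorem \ref{t:main}. Thus it is complete, every ball is covered by boundedly many balls of half the radius, and any two points are joined by a curve of length at most a fixed multiple of their distance. In particular closed balls are compact. The ball $B_r(x)$ is open, and $|\cdot|$ also denotes Lebesgue measure. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. Constants in $\lesssim$ and $\sim$ may depend on the doubling, quasiconvexity and regularity constants, and on the constants in the hypotheses of the statement being proved. Further dependence is shown by a subscript.

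\subsection{Regular sets, cubes and big pieces}
A closed set $E$ of positive diameter is \emph{$1$-regular} if, for some $C\ge1$,
\[
C^{-1}r\le\Hm(E\cap B_r(x))\le Cr,\qquad x\in E,\ 0<r<2\diam(E).
\]
We write $\mu=\Hm\lfloor_E$. Then $\mu(S)\lesssim\diam(S)$ for all Borel sets $S\subset\X$.

Such a set carries a \emph{dyadic system} $\Delta$; see \cite{Ch} and \cite[Lemma 2.5]{BH}. This consists of nested Borel partitions $\Delta_j$ of $E$, one for each $j\in\mathbb Z$ with $2^{-j}\le\diam(E)$. Each cube $Q\in\Delta_j$ has side length $\ell(Q)=2^{-j}$ and a center $x_Q\in E$ such that
\[
E\cap B_{c_0\ell(Q)}(x_Q)\subset Q,\qquad \diam(Q)\le c_0^{-1}\ell(Q),
\]
where $c_0\in(0,1)$ depends only on $C$. Put $2Q=\{x\in E:\dist(x,Q)\le\diam(Q)\}$. Both $Q$ and $2Q$ have measure and diameter $\sim\ell(Q)$. We let $\Delta_{Q_0}$ consist of $Q_0$ and its descendants. A set can be a cube in only boundedly many generations, so it is harmless to count it once for each.

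\begin{definition}[Big pieces]
The set $E$ has \emph{big pieces of Lipschitz images} if there are $c,L>0$ such that, whenever $x\in E$ and $0<r<\diam(E)$, some $L$-Lipschitz map $f\colon A\to E$ with $A\subset(-r,r)$ satisfies $\Hm(f(A)\cap B_r(x))\ge cr$. For \emph{big pieces of bi-Lipschitz images}, $f$ is required to be $L$-bi-Lipschitz.
\end{definition}

\subsection{Coefficients and geometric lemmas}
The \emph{excess} $\partial(x,y,z)$ of a triple is the minimum of $\sfd(x,y)+\sfd(y,z)-\sfd(x,z)$ over its orderings. Equivalently, it is the sum of the two shorter sides minus the longest. For a bounded Borel set $S\subset E$, let
\[
\cK(S)=\int_{S^3}\partial\,d\mu^3,\qquad
\cI(S)=\inf_{f}\int_{S^2}\big|\sfd(x,y)-|f(x)-f(y)|\big|\,d\mu(x)\,d\mu(y),
\]
with the infimum over Borel maps $f\colon S\to\rr$. Both quantities increase with $S$. If $\mu(S)>0$, we set
\[
\kappa(S)=\frac{\cK(S)}{\mu(S)^3\diam(S)},\qquad \iota_{1,1}(S)=\frac{\cI(S)}{\mu(S)^2\diam(S)}.
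\]
These numbers lie in $[0,1]$. In \cite{FV} one also minimizes over norms on $\rr$, which only rescales $f$.

\begin{definition}[Geometric lemma]
For $h\in\{\kappa,\iota_{1,1}\}$, we write $E\in\GLem(h,1)$ if there is a constant $M$ such that $\sum_{Q\in\Delta_{Q_0}}h(2Q)\mu(Q)\le M\mu(Q_0)$ for every dyadic system $\Delta$ and every $Q_0\in\Delta$.
\end{definition}

With $(H,m)=(\cK,3)$ for $\kappa$ and $(H,m)=(\cI,2)$ for $\iota_{1,1}$, this condition reads
\begin{equation}\label{eq:glem}
\sum_{Q\in\Delta_{Q_0}}\ell(Q)^{-m}H(2Q)\lesssim\ell(Q_0),\qquad Q_0\in\Delta.
\end{equation}
Each term is trivially $\lesssim\mu(Q)$, so each single generation contributes $\lesssim\ell(Q_0)$. We will use the following routine reformulation.

\begin{lemma}[From cubes to nets]\label{l:nets}
Assume \eqref{eq:glem}. Let $A\ge1$, $0<R\le A\diam(E)$ and $r_k=2^{-k}R$. For $k\ge0$ let $Z_k\subset E$ be $r_k/A$-separated, and suppose that $\diam(\bigcup_kZ_k)\le AR$. Then
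\[
\sum_{k\ge0}\sum_{z\in Z_k}r_k^{-m}H(E\cap B_{Ar_k}(z))\lesssim_AR.
\]
\end{lemma}

\begin{proof}
Each term is $\lesssim_Ar_k$, and $\card(Z_k)\lesssim_A2^k$ by regularity. We may therefore discard a bounded number of values of $k$. For the remaining ones, each $z\in Z_k$ lies in a cube $Q$ with $\diam(Q)\ge Ar_k$, $\ell(Q)\sim_Ar_k$ and $\ell(Q)\le R/A$. Then $E\cap B_{Ar_k}(z)\subset2Q$. A given cube arises from $\lesssim_A1$ pairs $(k,z)$, and all these cubes descend from $\lesssim_A1$ cubes with side length in $(R/2A,R/A]$. Apply \eqref{eq:glem} to the latter.
\end{proof}

\subsection{Prim's ordering}\label{ss:prim}
Let $F$ be a finite set and $y_0\in F$. Having chosen $F_i=\{y_0,\dots,y_{i-1}\}\ne F$, pick $p_i\in F_i$ and $y_i\in F\setminus F_i$ with
\[
\sfd(p_i,y_i)=g_i:=\dist(F_i,F\setminus F_i).
\]
The edges $\{p_i,y_i\}$ form a spanning tree, so $\mst(F)\le\sum_ig_i$. Moreover,
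\begin{equation}\label{eq:prim}
\sfd(y_j,y_i)\ge g_i\quad(j<i),\qquad \max\{\sfd(v,y_i),\sfd(v,p_i)\}\ge g_i\quad(v\in F).
\end{equation}
For the second inequality, distinguish whether or not $v\in F_i$.

\section{Spanning trees and regular covering sets}\label{s:cover}

In Section \ref{ss:constr} we show that condition (6) yields a regular covering set. In Section \ref{ss:iota} we verify (6) for sets satisfying the geometric lemma for $\iota_{1,1}$.

\subsection{Construction of the covering set}\label{ss:constr}
The first result does not require $E$ to be regular.

\begin{thm}[From spanning trees to a regular covering]\label{t:cover}
Let $E\subset\X$ have at least two points, and assume that $\mst(F)\lesssim\diam(F)$ for all finite $F\subset E$. Then $E$ lies in a closed connected $1$-regular set, whose regularity constant is $\lesssim1$.
\end{thm}

The length metric of $\X$ is bi-Lipschitz equivalent to $\sfd$, and it is geodesic because closed balls are compact. The statement is invariant under such a change of metric, so in this subsection we assume that $\X$ is geodesic. We begin with finite sets.

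\begin{lemma}[Greedy trees are upper regular]\label{l:tree}
Under the assumptions of Theorem \ref{t:cover}, there is $1\le C_1\lesssim1$ such that every nonempty finite $Y\subset E$ lies in a tree $T\subset\X$, made of finitely many geodesic segments, with
\[
\Hm(T\cap B_r(w))\le C_1r,\qquad w\in\X,\ r>0.
\]
\end{lemma}

\begin{proof}
Order $Y$ as in Section \ref{ss:prim}. Put $T_0=\{y_0\}$ and $T_i=T_{i-1}\cup\sigma_i$, where $\sigma_i$ is a shortest path from $T_{i-1}$ to $y_i$, possibly a single point. Then $\Hm(\sigma_i)\le g_i$, and the point of $\sigma_i$ with arc length parameter $s$ is at distance exactly $s$ from $T_{i-1}$. Let $T$ be the final tree, and consider the segments that meet $B_r(w)$.

If $\Hm(\sigma_i)\ge r$, then $\sigma_i$ contains a point $q_i\in B_{2r}(w)$ with $\dist(q_i,T_{i-1})\ge r$. These points are $r$-separated, so there are $\lesssim1$ such segments. Each has length at most $2r$ inside $B_r(w)$.

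If $\Hm(\sigma_i)<r$, then $y_i\in F:=Y\cap B_{2r}(w)$. The total length of these segments is at most
\[
\sum_{i\ge1:\,y_i\in F}\min\{g_i,r\}=\int_0^r\card\{i\ge1:y_i\in F,\ g_i>\lambda\}\,d\lambda.
\]
If $j<i$, every chain in $Y$ from $y_j$ to $y_i$ has a step of length at least $g_i$. Hence, if we delete the edges longer than $\lambda$ from a shortest spanning tree of $F$, the points counted in the integrand fall into different components. The integrand is thus at most one plus the number of deleted edges, and the integral is at most $r+\mst(F)\lesssim r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cover}]
Fix $x_0\in E$ and increasing finite sets $Y_n\ni x_0$ whose union is dense in $E$. Let $T^n$ be the corresponding trees. By Arzel\`a--Ascoli, we may assume that the functions $\dist(\cdot,T^n)$ converge locally uniformly. The zero set $\Gamma_0$ of their limit is closed and contains $E$.

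Let $0<\delta<r$, and let $z_1,\dots,z_m\in\Gamma_0\cap B_r(w)$ be $\delta$-separated, with $m\ge2$. For large $n$, the connected set $T^n$ meets every $B_{\delta/4}(z_j)$. It therefore has length at least $\delta/4$ in each of the disjoint balls $B_{\delta/2}(z_j)\subset B_{2r}(w)$. Thus $m\le8C_1r/\delta$. Letting $\delta\to0$, we get
\begin{equation}\label{eq:upper}
\Hm(\Gamma_0\cap B_r(w))\le16C_1r,\qquad w\in\X,\ r>0.
\end{equation}

Next, every path component of $\Gamma_0$ contains $x_0$ or is unbounded. Indeed, given $z\in\Gamma_0$, take $z_n\in T^n$ with $z_n\to z$. Let $\gamma_n\colon[0,\infty)\to T^n$ follow the arc from $z_n$ to $x_0$ at unit speed and then stay at $x_0$. Along a subsequence, $\gamma_n$ converges locally uniformly to a path $\gamma$ in $\Gamma_0$ starting at $z$, and the lengths of the arcs converge in $[0,\infty]$. If their limit is finite, $\gamma$ reaches $x_0$. Otherwise, for each $r$ and all large $n$, the set $\gamma_n([0,2C_1r])$ has measure $2C_1r$ and so is not contained in $B_r(z)$. Hence $\gamma$ is unbounded.

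For large $r$, each of any $m$ given unbounded path components contains a path from $B_r(x_0)$ to the complement of $B_{2r}(x_0)$. By \eqref{eq:upper}, $m\le32C_1$. Joining each unbounded path component to $x_0$ by a geodesic, we obtain a closed connected set $\Gamma\supset E$ with $\Hm(\Gamma\cap B_r(w))\lesssim r$. Finally, connectedness gives $\Hm(\Gamma\cap B_r(z))\ge r/4$ for $z\in\Gamma$ and $r<2\diam(\Gamma)$.
\end{proof}

\subsection{Bounding spanning trees by $\iota$-numbers}\label{ss:iota}
From now on $E$ is $1$-regular.

\begin{thm}[From $\iota$-numbers to spanning trees]\label{t:mst}
If $E\in\GLem(\iota_{1,1},1)$, then $\mst(F)\lesssim\diam(F)$ for every finite $F\subset E$.
\end{thm}

In this subsection a \emph{ball} is a label $\alpha$ together with a center $x_\alpha\in\X$ and a radius $t_\alpha>0$. Two distinct balls are \emph{neighbors} if $\sfd(x_\alpha,x_\beta)<t_\alpha+t_\beta$.

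\begin{definition}[Formal length]\label{d:Lambda}
For finite families of balls $S\ne\emptyset$ and $\cB$, let
\[
w(S)=\Big(\min_{\alpha,\beta\in S}\big[t_\alpha+t_\beta-\sfd(x_\alpha,x_\beta)\big]\Big)_+,\qquad
\Lambda(\cB)=\sum_{\emptyset\ne S\subset\cB}(-1)^{\card(S)-1}w(S),
\]
where $\alpha=\beta$ is allowed in the minimum.
\end{definition}

On the real line, the intersection of the intervals $[x_\alpha-t_\alpha,x_\alpha+t_\alpha]$, $\alpha\in S$, has length
\[
\Big(\min_{\alpha\in S}(x_\alpha+t_\alpha)-\max_{\beta\in S}(x_\beta-t_\beta)\Big)_+=w(S).
\]
So in that case $\Lambda(\cB)$ is the length of the union. The next lemma records what survives in a metric space.

\begin{lemma}[Adding one ball]\label{l:add}
Let $\cB$ be a finite family of balls and $\alpha\notin\cB$.
\begin{enumerate}
\item[i)] If $\sfd(x_\alpha,x_\beta)+t_\alpha\le t_\beta$ for some $\beta\in\cB$, then $\Lambda(\cB\cup\{\alpha\})=\Lambda(\cB)$.
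\item[ii)] Let $\cN$ be the set of neighbors of $\alpha$ in $\cB$. Suppose that $e\ge0$ and real numbers $u_\beta$ satisfy
\[
\big|\sfd(x_\beta,x_{\beta'})-|u_\beta-u_{\beta'}|\big|\le e,\qquad\beta,\beta'\in\cN\cup\{\alpha\},
\]
and put $J_\beta=[u_\beta-t_\beta,u_\beta+t_\beta]$. Then
\[
\Lambda(\cB\cup\{\alpha\})-\Lambda(\cB)\ge\Big|J_\alpha\setminus\bigcup_{\beta\in\cN}J_\beta\Big|-2^{\card(\cN)}e.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The increment equals $\sum_{S\subset\cB}(-1)^{\card(S)}w(S\cup\{\alpha\})$.

In i), we have $t_\beta\ge t_\alpha$ and $t_\beta-\sfd(x_\beta,x)\ge t_\alpha-\sfd(x_\alpha,x)$ for all $x\in\X$. So adding $\beta$ to a family that contains $\alpha$ does not change $w$, and the terms cancel in pairs.

In ii), only the sets $S\subset\cN$ contribute. For these, $w(S\cup\{\alpha\})$ differs by at most $e$ from $|J_\alpha\cap\bigcap_{\beta\in S}J_\beta|$. By inclusion--exclusion, the alternating sum of the latter numbers is $|J_\alpha\setminus\bigcup_{\beta\in\cN}J_\beta|$.
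\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mst}]
Assume $\card(F)\ge2$ and order $F$ as in Section \ref{ss:prim}. Put
\[
R=100\diam(F),\qquad r_k=2^{-k}R,\qquad\eps=1/50.
\]
Fix $n$ so large that distinct points of $F$ are more than $8r_n$ apart. Every $g_i$ lies in $(4r_k,8r_k]$ for one $k\in\{0,\dots,n-1\}$. If $N_k$ counts the indices $i$ belonging to $k$, it suffices to show that $\sum_kN_kr_k\lesssim R$.

\smallskip
\noindent\textbf{Step 1: random balls.}
For $0\le k\le n$, let $Z_k$ be a maximal $\eps r_k$-separated subset of $F$. To each $z\in Z_k$ attach a ball with label $(k,z)$ and radius $r_k$, whose center is chosen at random in $E\cap B_{\eps r_k}(z)$ according to normalized $\mu$. All choices are independent. Let $\cB_k$ be the family of balls of level $k$. Since $Z_0$ is a single point and no two balls in $\cB_n$ are neighbors,
\begin{equation}\label{eq:ends}
\Lambda(\cB_0)=2R,\qquad\Lambda(\cB_n)\ge0.
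\end{equation}

For $k<n$ and $z\in Z_k$, let $\cN_{k,z}$ consist of the balls $(j,z')$ with $j\in\{k,k+1\}$ and $z'\in Z_j\cap B_{10r_k}(z)$. This family has $\lesssim1$ members, and it contains $(k,z)$ and all its neighbors in $\cB_k\cup\cB_{k+1}$. Define
\[
e_{k,z}=\min_{u\colon\cN_{k,z}\to\rr}\ \max_{\alpha,\beta\in\cN_{k,z}}\big|\sfd(x_\alpha,x_\beta)-|u_\alpha-u_\beta|\big|,
\]
a continuous function of the centers. These centers lie in $S=E\cap B_{11r_k}(z)$, and any two of them have joint density $\lesssim r_k^{-2}$ with respect to $\mu^2$. Take $u_\alpha=f(x_\alpha)$ for a Borel map $f\colon S\to\rr$, and bound the maximum by the sum. Taking expectations and then the infimum over $f$ gives $\mathbb E\,e_{k,z}\lesssim r_k^{-2}\cI(S)$. By Lemma \ref{l:nets}, we can now fix the centers so that
\begin{equation}\label{eq:errors}
\sum_{k<n}\sum_{z\in Z_k}e_{k,z}\lesssim R.
\end{equation}

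\smallskip
\noindent\textbf{Step 2: one scale.}
Fix $k<n$ and write $r=r_k$. We claim that, for some $C\lesssim1$,
\begin{equation}\label{eq:step}
\Lambda(\cB_k)-\Lambda(\cB_{k+1})\ge\frac{N_kr}4-C\sum_{z\in Z_k}e_{k,z}.
\end{equation}
Every center of $\cB_{k+1}$ is within $\eps r/2$ of $F$, and every point of $F$ is within $2\eps r$ of a center of $\cB_k$. As $5\eps r/2+r/2\le r$, Lemma \ref{l:add}\,i) gives
\[
\Lambda(\cB_k)=\Lambda(\cB_k\cup\cB_{k+1}).
\]
We compute the right-hand side by adding the balls of $\cB_k$ to $\cB_{k+1}$ one at a time. In any order, the increment due to $(k,z)$ is at least $-Ce_{k,z}$, by Lemma \ref{l:add}\,ii).

For each $i$ with $4r<g_i\le8r$, \emph{mark} a ball $(k,z)$ with $\sfd(z,y_i)<\eps r$. By \eqref{eq:prim}, the centers of the balls marked for different $i$ are more than $4r-4\eps r>2r$ apart. So there are $N_k$ marked balls, and no two are neighbors. We add them first. To prove \eqref{eq:step}, it remains to show that the increment due to a marked ball $\alpha=(k,z)$ is at least $r/4-Ce$, where $e=e_{k,z}$. After enlarging $C$, we may assume $e\le r/20$.

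Let $i$ be the index for which $\alpha$ was marked, and choose $z'\in Z_k$ with $\sfd(z',p_i)<\eps r$. Then $\alpha'=(k,z')\in\cN_{k,z}$ and $|\sfd(x_\alpha,x_{\alpha'})-g_i|\le4\eps r$. Take an optimal $u$ in the definition of $e$, normalized so that $u_\alpha=0\le u_{\alpha'}$. Note that $u_{\alpha'}\ge g_i-4\eps r-e>3r$.

Let $\beta$ be a neighbor of $\alpha$ that is present when $\alpha$ is added. Then $\beta\in\cB_{k+1}$, so $\sfd(x_\beta,x_\alpha)<3r/2$, and there is $v\in F$ within $\eps r/2$ of $x_\beta$. Since $\sfd(v,y_i)<2r<g_i$, \eqref{eq:prim} forces $\sfd(v,p_i)\ge g_i$. Therefore
\[
\sfd(x_\beta,x_{\alpha'})\ge g_i-\tfrac52\eps r\ge\sfd(x_\alpha,x_{\alpha'})-\tfrac{13}2\eps r.
\]
As $u_\beta\le3r/2+e<u_{\alpha'}$, this yields $u_{\alpha'}-u_\beta\ge u_{\alpha'}-\frac{13}2\eps r-2e$, and so $u_\beta<r/4$. Thus $J_\beta$, which has radius $r/2$, misses the part $[3r/4,r]$ of $J_\alpha=[-r,r]$. Lemma \ref{l:add}\,ii) now gives the required increment.

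\smallskip
Summing \eqref{eq:step} over $k<n$ and using \eqref{eq:ends} and \eqref{eq:errors}, we obtain $\sum_kN_kr_k\lesssim R$.
\end{proof}

\section{Characterizations of uniform $1$-rectifiability}\label{s:char}

We now close the cycle of implications in Theorem \ref{t:main}.

\subsection{Big pieces and $\kappa$-numbers, after Schul}
By a \emph{path of duration $\tau$} we mean a $1$-Lipschitz map $\gamma\colon\rr\to\X$ that is constant on $(-\infty,0]$ and on $[\tau,\infty)$. An $L$-Lipschitz map from a subset of $(-r,r)$ to $\X$ extends, after an affine change of variable, to a path of duration $\tau\sim_Lr$. Indeed, it extends to the closure of its domain by completeness, and across the complementary intervals by quasiconvexity. Given a path, put
\[
D(a,b,c)=\sfd(\gamma(a),\gamma(b))+\sfd(\gamma(b),\gamma(c))-\sfd(\gamma(a),\gamma(c)),\qquad a\le b\le c,
\]
and extend $D$ to a symmetric function on $\rr^3$.

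\begin{lemma}[Total excess of a path]\label{l:path}
Let $\gamma$ be a path of duration $\tau$. Let $\mathcal J$ be a family of intervals such that, for every $k\in\mathbb Z$, those with length in $[2^k,2^{k+1})$ have overlap at most $N$. Then
\[
\sum_{J\in\mathcal J}|J|^{-3}\int_{J^3}D\lesssim N\tau.
\]
\end{lemma}

\begin{proof}
For $a<b<c$, the sum of $|J|^{-3}$ over the intervals containing all three points is $\lesssim N(c-a)^{-3}$. So it suffices to bound the integral of $D/(c-a)^3$ over $\{a<b<c\}$. Let
\[
\psi(h)=\int_\rr\sfd(\gamma(t),\gamma(t+h))\,dt\le\tau h,\qquad\Psi(h)=\int_0^h\psi\le\frac{\tau h^2}2.
\]
Then $\int_\rr D(t,t+u,t+h)\,dt=\psi(u)+\psi(h-u)-\psi(h)$ for $0<u<h$. Hence the integral in question equals
\[
\int_0^\infty\frac{2\Psi(h)-h\psi(h)}{h^3}\,dh=-\int_0^\infty\Big(\frac{\Psi(h)}{h^2}\Big)'\,dh\le\frac\tau2.\qedhere
\]
\end{proof}

\begin{proposition}[Bi-Lipschitz pieces]\label{p:bilip}
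If $E$ has big pieces of Lipschitz images, then it has big pieces of bi-Lipschitz images.
\end{proposition}

\begin{proof}
Fix $x\in E$ and $0<r<\diam(E)$. There is a path $\gamma$ of duration $\tau\sim r$ such that $F=E\cap B_r(x)\cap\gamma([0,\tau])$ has measure $m\sim r$. Let $\nu$ be the image of $\mu\lfloor_F$ under the Borel map $\phi(y)=\min\{t\in[0,\tau]:\gamma(t)=y\}$. For intervals $J$, we have $\nu(J)\le\Hm(E\cap\gamma(J))$, and hence
\[
\nu(J)\le|J|,\qquad\nu(J)\lesssim\diam(\gamma(J)).
\]
Put $\eta=m/(12\tau)$, and let $U$ be the union of the open intervals $J\subset(-\tau,2\tau)$ with $\nu(J)<\eta|J|$. A compact subset of $U$ is covered by finitely many of them with overlap at most two. Thus $\nu(U)\le6\eta\tau$, and $G=[0,\tau]\setminus U$ has $\nu(G)\ge m/2$.

Let $s<t$ be in $G$, and $h=t-s$. Approximating $[s,t]$ by open intervals gives $\nu([s,t])\ge\eta h$. So for a fixed $\delta\in(0,1/2)$ with $\delta\sim1$, there is $u\in[s,t]$ such that $\sfd(\gamma(s),\gamma(u))\ge10\delta h$. Call the pair $s,t$ \emph{bad} if $\sfd(\gamma(s),\gamma(t))<\delta h$. In that case $u$ is at least $9\delta h$ away from $s$ and $t$, and $D(s,u,t)\ge18\delta h$. Moving each argument by at most $\delta h$ preserves the order and keeps $D\ge12\delta h$. Consequently
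\begin{equation}\label{eq:bad}
\int_{[s-\delta h,\,t+\delta h]^3}D\gtrsim h^4.
\end{equation}
Call $J=[i2^k,(i+1)2^k)$ \emph{bad} if it contains a member of a bad pair with $2^k\le h<2^{k+1}$. The concentric interval $7J$ then contains $[s-\delta h,t+\delta h]$. By \eqref{eq:bad} and Lemma \ref{l:path}, the bad intervals have total length $\lesssim\tau$. If $n(s)$ is the number of bad intervals containing $s$, it follows that $\int n\,d\nu\lesssim m$. Hence $\nu(\{s\in G:n(s)\le N\})\ge m/4$ for some $N\lesssim1$.

Choose independent uniformly distributed residues $\omega_k$ modulo $3$, $k\in\mathbb Z$. Keep a point $s\in G$ if $i\equiv\omega_k$ for every bad interval $[i2^k,(i+1)2^k)$ containing $s$. This happens with probability $3^{-n(s)}$. So for some choice of residues, the set $G'$ of kept points has $\nu(G')\ge3^{-N}m/4$. The members of a bad pair lie in bad intervals of the same length whose indices differ by $1$ or $2$, so they are not both kept. Thus $\gamma$ is $\delta^{-1}$-bi-Lipschitz on $G'$. It maps $G'\cap\phi(F)$ onto $\phi^{-1}(G')\subset F$, a set of measure $\nu(G')\gtrsim r$. It remains to rescale $[0,\tau]$ to $[-r/2,r/2]$.
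\end{proof}

\begin{proposition}[From bi-Lipschitz pieces to $\kappa$-numbers]\label{p:kappa}
If $E$ has big pieces of bi-Lipschitz images, then $E\in\GLem(\kappa,1)$.
\end{proposition}

\begin{proof}
Fix a dyadic system and a cube $Q_0$, and apply the hypothesis in $B_{c_0\ell(Q_0)}(x_{Q_0})$. By extension and inner regularity, we find a path $\gamma$ of duration $\lesssim\ell(Q_0)$ and a compact set $A\subset\rr$ on which $\gamma$ is bi-Lipschitz with constant $\lesssim1$, such that $F=\gamma(A)\subset Q_0$ and $\mu(F)\ge\theta\mu(Q_0)$. Here $\theta\sim1$ does not depend on $Q_0$. Write $\rho=\dist(\cdot,F)$.

Let $Q\in\Delta_{Q_0}$ meet $F$, say at $\gamma(s_Q)$ with $s_Q\in A$. If $x\in2Q$, then $\rho(x)\lesssim\ell(Q)$, and a point of $F$ nearest to $x$ has its parameter in $A$ within $\lesssim\ell(Q)$ of $s_Q$. Let $J_Q$ be an interval centered at $s_Q$, of length $\sim\ell(Q)$, that contains the $\diam(2Q)$-neighborhoods of all these parameters. We claim that
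\begin{equation}\label{eq:transfer}
\cK(2Q)\lesssim\int_{J_Q^3}D+\ell(Q)^2\int_{2Q}\rho\,d\mu.
\end{equation}
Fix $0<\lambda<\diam(2Q)$ and let $S=\{x\in2Q:\rho(x)\le\lambda/24\}$. Say that $x\in S$ and $s\in J_Q$ are \emph{linked} if $\sfd(x,\gamma(s))\le\lambda/12$. Each $x$ is linked to a set of length at least $\lambda/12$, and each $s$ to a set of $\mu$-measure $\lesssim\lambda$. If $\partial(x_1,x_2,x_3)>\lambda$ and each $x_j$ is linked to $s_j$, then
\[
D(s_1,s_2,s_3)\ge\partial(\gamma(s_1),\gamma(s_2),\gamma(s_3))>\lambda/2.
\]
Fubini's theorem gives $\mu^3(S^3\cap\{\partial>\lambda\})\lesssim|J_Q^3\cap\{D>\lambda/2\}|$. Also, $(2Q)^3\setminus S^3$ has measure $\lesssim\ell(Q)^2\mu(2Q\cap\{\rho>\lambda/24\})$. Integrating in $\lambda$ proves \eqref{eq:transfer}.

The intervals $J_Q$ of one generation have bounded overlap, because $s\in J_Q$ implies $\dist(\gamma(s),Q)\lesssim\ell(Q)$. Moreover, for a fixed $x$, the cubes that meet $F$ and satisfy $x\in2Q$ have $\ell(Q)\gtrsim\rho(x)$, and there are boundedly many in each generation. So the sum of $\rho(x)/\ell(Q)$ over them is $\lesssim1$. With Lemma \ref{l:path}, we deduce from \eqref{eq:transfer} that
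\[
\sum_{Q\in\Delta_{Q_0},\ Q\cap F\ne\emptyset}\ell(Q)^{-3}\cK(2Q)\le C\mu(Q_0),\qquad C\lesssim1.
\]

We finish with the usual John--Nirenberg argument. Let $M_n$ be the supremum over $Q_0$ of $\mu(Q_0)^{-1}\sum\ell(Q)^{-3}\cK(2Q)$, where the sum runs over the first $n$ generations of $\Delta_{Q_0}$. Then $M_n\lesssim n$ is finite. The maximal cubes of $\Delta_{Q_0}$ that miss $F$ are disjoint and have total measure at most $(1-\theta)\mu(Q_0)$. Hence $M_n\le C+(1-\theta)M_n$, so $M_n\le C/\theta$ for all $n$.
\end{proof}

\subsection{From $\kappa$-numbers to $\iota$-numbers}

\begin{proposition}[Distance from a far point]\label{p:iota}
If $E\in\GLem(\kappa,1)$, then $E\in\GLem(\iota_{1,1},1)$.
\end{proposition}

\begin{proof}
Choose $A_0\sim1$ with $2Q\subset B_{A_0\ell(Q)}(x_Q)$ for all cubes $Q$. By regularity there is $A\sim1$, $A\ge\max\{3A_0,c_0^{-1}\}$, such that
\[
P_Q=E\cap B_{A\ell(Q)}(x_Q)\setminus B_{3A_0\ell(Q)}(x_Q)
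\]
has measure at least $\ell(Q)$ whenever $A\ell(Q)\le\diam(E)$. For $p\in P_Q$ and $x,y\in2Q$, the shortest side of the triangle $p,x,y$ is $xy$. Therefore
\[
\partial(p,x,y)=\sfd(x,y)-|\sfd(p,x)-\sfd(p,y)|.
\]
Using $f=\sfd(p,\cdot)$ in the definition of $\cI(2Q)$ and integrating over $p\in P_Q$, we get
\[
\ell(Q)^{-2}\,\cI(2Q)\le\ell(Q)^{-3}\,\cK(E\cap B_{A\ell(Q)}(x_Q)).
\]
By Lemma \ref{l:nets}, applied to the centers of the cubes, the sum of the right-hand side over $Q\in\Delta_{Q_0}$ is $\lesssim\ell(Q_0)$. The cubes with $A\ell(Q)>\diam(E)$ belong to boundedly many generations, so they also contribute $\lesssim\ell(Q_0)$ to \eqref{eq:glem}.
\end{proof}

\subsection{Conclusion of the proof}
We recall that a compact connected metric space $K$ with $\Hm(K)<\infty$ is the image of a $2\Hm(K)$-Lipschitz map defined on $[0,1]$; see \cite[Theorem 4.4]{AO}.

\begin{proof}[Proof of Theorem \ref{t:main}]
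Assume (1), with covering set $\Gamma$. Let $x\in E$ and $0<r<\diam(E)$, and let $K$ be a component of the compact set $K_0=\{y\in\Gamma:\sfd(x,y)\le2r\}$ that meets $B_r(x)$. If $K$ misses the sphere $\{\sfd(x,\cdot)=2r\}$, then so does some relatively open and closed subset of $K_0$ containing $K$. That subset is open and closed in $\Gamma$, which forces $K=\Gamma$. In either case $\Hm(K)\ge\diam(K)\ge r$. Since $\Hm(K_0)\lesssim r$, there are $\lesssim1$ such components, and one of them satisfies $\mu(K\cap B_r(x))\gtrsim r$. Parametrize it by $[-r/2,r/2]$ with Lipschitz constant $\lesssim1$, and restrict to the preimage of $E$. This proves (2).

The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ are Propositions \ref{p:bilip}, \ref{p:kappa} and \ref{p:iota}. Theorem \ref{t:mst} gives $(5)\Rightarrow(6)$, and Theorem \ref{t:cover} gives $(6)\Rightarrow(1)$. In each step, the new constants depend only on the previous ones, on the regularity constant of $E$, and on the doubling and quasiconvexity constants of $\X$.
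\end{proof}

\end{document}
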